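# Group cohomology classes that are not Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Lipschitz classes of Connes, Gromov and Moscovici, together with their pull-backs under arbitrary homomorphisms, do not exhaust the rational cohomology of groups. For every finite simply connected complex $K$ we construct a group with a finite classifying space and with the cohomology ring of $K$ in which no nonzero class of positive degree is of this kind. We also give a finitely generated example of geometric dimension two. In the opposite direction, we prove that the fundamental class of every aspherical manifold produced by the reflection group trick is Lipschitz, even when its group contains an expander.

## §1 Introduction

Connes, Gromov and Moscovici [CGM] associated a cohomology class of a group with an equivariant family of proper Lipschitz maps to Euclidean spaces, and proved the Novikov conjecture for these *proper Lipschitz* classes. All classes of hyperbolic groups and of closed nonpositively curved manifolds arise in this way. The Novikov conjecture for a class implies it for every pull-back of that class. The method therefore reaches all linear combinations of pull-backs of proper Lipschitz classes, and we call these *Lipschitz classes*. For instance, every class of degree 0 or 1 of a finitely generated group is Lipschitz. The problem considered here is whether every class is Lipschitz. A positive answer would prove the Novikov conjecture.

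The natural test cases are the groups containing expanders constructed by Gromov [G], Sapir [S] and Osajda [Os]. Dranishnikov [Dr] proved that for a closed aspherical manifold with such a group the whole cohomology cannot be represented by a single family of a certain standard form. That obstruction concerns the unit class, which is a pull-back from the trivial group. It does not exclude representing the classes one at a time, or through homomorphisms to other groups. The same limitation applies to the recent counterexample to the injectivity of the reduced assembly map [OAI], since the reduced $C^*$-algebra is not functorial in the group.

We answer the problem in the negative in every degree greater than one. First we construct a finitely generated group of geometric dimension two with a homologically essential torus on which all Lipschitz classes vanish (Theorem 1). The main result (Theorem 2) says that the cohomology ring of any finite simply connected complex is the cohomology ring of a group with a finite classifying space and without nonzero Lipschitz classes of positive degree. This gives closed aspherical manifolds with classes that are not Lipschitz.

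The presence of an expander is not by itself enough to rule out a given class. We show that the universal cover of every manifold obtained by Davis' reflection group trick is hypereuclidean, so that its fundamental class is proper Lipschitz (Theorem 3). This applies to the manifolds of [S] and [Os].

The vanishing argument (Lemma 1) uses a known principle: a Lipschitz image of an expander is concentrated near its mean, so it cannot be centered at the origin by a proper map. The principle is due to Gromov and Higson and appears in [Dr, Lemma 3]. We apply it to a family of expanders parametrized by a cycle. In dimension two this family comes from $\mathbb Z^2$-covers of labelled expanders. As far as I recall, a related device is used in [OAI]; no result of that paper is needed. The passage to prescribed cohomology follows the Kan–Thurston constructions of [BDH] and [Mau].

Our examples are not counterexamples to the Novikov conjecture. I do not know whether the group in Theorem 1 can be taken with a finite two-dimensional classifying space.

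## §2 Lipschitz classes and concentrated measures

All groups are countable. Homology and cohomology have rational coefficients unless stated otherwise. By $\mathrm{Prob}(\Lambda)$ we denote the set of finitely supported probability measures on a group $\Lambda$, with the action by left translations.

DEFINITION. A *Lipschitz datum* for $\Lambda$ consists of

- a locally compact metrizable space $P$ with a proper $\Lambda$-action;
- an oriented Euclidean vector bundle $E\to P$ of rank $N$, on which $\Lambda$ acts preserving the metric and the orientation;
- a $\Lambda$-invariant locally finite singular $m$-cycle $z$ in $P$;
- a continuous section $\alpha$ of $E$ such that $|\alpha|:P\to[0,\infty)$ is proper and
$$\sup_{p\in P}|\lambda\alpha(\lambda^{-1}p)-\alpha(p)|<\infty\quad\text{for every }\lambda\in\Lambda. \tag{1}$$

Let $E^1\subset E$ be the set of vectors of length at least 1. Singular simplices have finite stabilizers, so the chain complex of $(E,E^1)$ consists of projective $\mathbb Q\Lambda$-modules. It is acyclic below degree $N$. Hence the Thom class is represented by a $\Lambda$-invariant cocycle $\omega$ that vanishes on simplices in $E^1$.

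For $\mu\in\mathrm{Prob}(\Lambda)$ put
$$\alpha_\mu(p)=\sum_\lambda\mu(\lambda)\,\lambda\alpha(\lambda^{-1}p).$$
By (1) this section is at a bounded distance from $\alpha$. Also $\alpha_{\lambda\mu}(\lambda p)=\lambda\alpha_\mu(p)$. For a tuple $\sigma=(\mu_0,\dots,\mu_j)$ define $\alpha_\sigma:\Delta^j\times P\to E$ by $\alpha_\sigma(t,p)=\sum t_i\alpha_{\mu_i}(p)$. For $j=N-m$ set
$$c(\sigma)=\langle\omega,(\alpha_\sigma)_*(\Delta^j\times z)\rangle .$$
Since $|\alpha_\sigma|$ is proper, only finitely many simplices of $z$ contribute. Since $\omega$ is an invariant cocycle and $z$ is an invariant cycle, $c$ is an invariant cocycle on the complex of all tuples of measures. Its restriction to Dirac measures is a homogeneous group cocycle, which defines a class $[c]\in H^j(\Lambda)$.

DEFINITION. The classes $[c]$ are the *proper Lipschitz classes* of $\Lambda$. A class in $H^*(\Gamma)$ is *Lipschitz* if it is a linear combination of classes $\varphi^*[c]$, where $\varphi:\Gamma\to\Lambda$ ranges over all homomorphisms to all groups and $[c]$ is proper Lipschitz.

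For the trivial bundle, (1) is the displacement bound of [CGM], and $[c]$ is the slant product denoted $\alpha_\cap(z)$ in [CGM] and [Dr, §2]. Nontrivial bundles allow for families with a variable target. By definition, pull-backs of Lipschitz classes are Lipschitz.

**Proposition 1.** *Let $\varphi:A\to\Lambda$ be a homomorphism and let $\mu\in\mathrm{Prob}(\Lambda)$. Then $\varphi^*[c]$ is represented by the cocycle*
$$(a_0,\dots,a_j)\mapsto c(\varphi(a_0)\mu,\dots,\varphi(a_j)\mu).$$

*Proof.* For the Dirac measure $\delta$ at the identity this is the definition. The chain maps defined by $\delta$ and by $\mu$ are equivariantly chain homotopic, by means of
$$(a_0,\dots,a_j)\mapsto\sum_i(-1)^i(\varphi(a_0)\delta,\dots,\varphi(a_i)\delta,\varphi(a_i)\mu,\dots,\varphi(a_j)\mu).\qquad\square$$

Now let $\Gamma$ be a finitely generated group with a left invariant word metric. We write $\nu(u)=\int u\,d\nu$.

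DEFINITION. A sequence $\nu=(\nu_k)$ in $\mathrm{Prob}(\Gamma)$ is *concentrated* if
$$\sup_{k,u}\int|u-\nu_k(u)|\,d\nu_k<\infty,$$
where $u$ runs over the 1-Lipschitz functions $\Gamma\to\mathbb R$. The *stabilizer* $\mathrm{St}(\nu)$ is the set of $g\in\Gamma$ with
$$\sup_{k,u}|(g\nu_k)(u)-\nu_k(u)|<\infty.$$

**Proposition 2.**
1. *$\mathrm{St}(\nu)$ is a subgroup of $\Gamma$.*
2. *It contains every element that commutes with the supports of all $\nu_k$.*
3. *If $\Gamma$ is replaced by a finitely generated overgroup, a concentrated sequence remains concentrated, and its stabilizer does not decrease.*

*Proof.* Left translations preserve the set of 1-Lipschitz functions, which gives (1). If $g$ commutes with $\gamma$, then $|u(g\gamma)-u(\gamma)|=|u(\gamma g)-u(\gamma)|\le\|g\|$, which gives (2). The inclusion into an overgroup is Lipschitz, which gives (3). $\square$

**Lemma 1.** *Let $\nu$ be a concentrated sequence on $\Gamma$ and let $A\subset\mathrm{St}(\nu)$ be a subgroup. Let $\varphi:\Gamma\to\Lambda$ be a homomorphism such that the largest atom of $\mu_k=\varphi_*\nu_k$ tends to zero. Then for every proper Lipschitz class $[c]$ of $\Lambda$ the restriction of $\varphi^*[c]$ to $A$ is zero.*

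*Proof.* Fix $a_0,\dots,a_j\in A$ and put $\sigma_k=(\varphi(a_0)\mu_k,\dots,\varphi(a_j)\mu_k)$. We show that $|\alpha_{\sigma_k}|>1$ everywhere when $k$ is large. All constants below are independent of $k$, $t$ and $p$.

For $p\in P$ define $u_p:\Gamma\to E_p$ by
$$u_p(\gamma)=\varphi(\gamma)\,\alpha(\varphi(\gamma)^{-1}p).$$
If $s$ is a generator of $\Gamma$ and $q=\varphi(\gamma)^{-1}p$, then
$$|u_p(\gamma s)-u_p(\gamma)|=|\varphi(s)\alpha(\varphi(s)^{-1}q)-\alpha(q)|.$$
By (1) the maps $u_p$ have a common Lipschitz constant. Moreover,
$$\alpha_{\sigma_k}(t,p)=\sum t_i\,(a_i\nu_k)(u_p).$$

Suppose that $|\alpha_{\sigma_k}(t,p)|\le1$. We apply the definitions to the $N$ coordinates of $u_p$ in an orthonormal basis of $E_p$. Since $a_i\in\mathrm{St}(\nu)$, we get $|\nu_k(u_p)|\le C_1$. Since $\nu$ is concentrated, $\int|u_p|\,d\nu_k\le C_2$. Hence $|u_p|\le2C_2$ on a set of $\nu_k$-measure at least $1/2$.

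The set $Q=\{|\alpha|\le2C_2\}\subset P$ is compact, and we have shown that
$$\mu_k\{\lambda\mid\lambda^{-1}p\in Q\}\ge1/2 .$$
The set on the left has at most $C_3=|\{\lambda\mid\lambda Q\cap Q\ne\emptyset\}|$ elements, and $C_3$ is finite because the action is proper. So $\mu_k$ has an atom of mass at least $1/(2C_3)$. This is impossible for large $k$.

Thus $c(\sigma_k)=0$ for all large $k$. A cycle of the group $A$ involves finitely many orbits of tuples $(a_0,\dots,a_j)$. By Proposition 1 with $\mu=\mu_k$ and $k$ large, $\varphi^*[c]$ vanishes on this cycle. A rational class that vanishes on all cycles is zero. $\square$

## §3 A group of dimension two

A *labelling* of a graph by a set $S$ assigns a letter of $S^{\pm1}$ to each directed edge, with inverse letters on opposite edges. It is *reduced* if distinct edges issuing from a vertex have distinct letters. A *piece* is a path whose word is also read on a different path. A reduced labelling satisfies $C'(1/6)$ if every piece contained in a simple cycle is shorter than $1/6$ of this cycle. We use three known results.

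**(F1)** (Margulis [Mar], Bourgain–Gamburd [BG]). Let a set of at least two matrices freely generate a free subgroup of $SL_2(\mathbb Z)$. Then for all large primes $p$ the corresponding Cayley graphs of $SL_2(\mathbb F_p)$ are connected, have girth at least $\mathrm{const}\cdot\log p$, and form an expander.

**(F2)** (Osajda [Os, Theorem 2.7 and §3]). Let $0<\kappa\le1/6$. Let $Y_k$ be finite connected graphs of uniformly bounded degree whose girths $g_k$ satisfy $\operatorname{diam}Y_k\le\mathrm{const}\cdot g_k$ and $1<\lfloor\kappa g_k\rfloor<\lfloor\kappa g_{k+1}\rfloor$. Then $\bigsqcup Y_k$ has a reduced labelling by a finite set such that no nonbacktracking path in $Y_k$ of length at least $\kappa g_k$ is a piece. The labelling can be found one graph at a time by exhaustive search, so it is computable if the sequence $Y_k$ is.

**(F3)** (Gromov [G], Ollivier [Ol], Gruber [Gr]). Let a graph have a $C'(1/6)$ labelling by $S$. Choose a maximal tree in each component, and take as relators the words read on the corresponding free generators of its fundamental group. Then the presentation complex is aspherical, and each component maps injectively to the Cayley graph.

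We shall apply (F3) to countable graphs and a countable alphabet. This case follows from the finite one by exhausting the components with finite connected subgraphs, since the condition passes to subgraphs and both conclusions pass to increasing unions.

Choose $x_1,x_2,y_1,y_2\in SL_2(\mathbb Z)$ that freely generate a free group. Let $Y_k$ be the Cayley graph of $V_k=SL_2(\mathbb F_{p_k})$ with respect to these four elements, and let $X_k\subset Y_k$ be the subgraph formed by the $x_1$- and $x_2$-edges. We take a computable and rapidly growing sequence of primes $p_k$. By (F1) the graphs $X_k$ form an expander, so that $\operatorname{diam}Y_k=O(\log p_k)$, and the graphs $Y_k$ satisfy the hypotheses of (F2) with $\kappa=1/24$. Fix a labelling by a finite set $S$ as in (F2).

We direct each edge $e$ of $Y_k$ from $v$ to $vx_i$ or $vy_i$, and denote its letter by $s(e)$. Let $\mathbb Z^2=\langle a,b\rangle$, written multiplicatively. Put
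$$\beta(e)=1\ \text{ on } X_k,\qquad \beta(e)=a\ \text{ on } y_1\text{-edges},\qquad \beta(e)=b\ \text{ on } y_2\text{-edges}.$$
Choose a base vertex and a maximal tree $T_k\subset X_k$. For $v\in V_k$ let $w(v)$ be the word read along $T_k$ from the base vertex to $v$. We define
$$H=\langle S,a,b\mid [a,b],\ \ w(v)\,s(e)\,\beta(e)\,w(v')^{-1}\beta(e)^{-1}\rangle, \tag{2}$$
where $e:v\to v'$ runs over the edges of $Y_k$ not in $T_k$, for all $k$.

To study $H$ we introduce the following labelled graphs. Take the $\mathbb Z^2$-cover of $Y_k$ with vertices $(v,h)$ and edges $(e,h):(v,h)\to(v',h\beta(e))$. Give the edge $(e,h)$ the letter $s(e)_h$ of the alphabet $S\times\mathbb Z^2$. Then identify all vertices over the base vertex to one point $*$. Call the resulting graph $\Theta_k$. The projection $\Theta_k\to Y_k$ is locally injective away from $*$.

**Lemma 2.** *The labelling of $\bigsqcup\Theta_k$ satisfies $C'(1/6)$.*

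*Proof.* A directed edge of $\Theta_k$ is determined by its projection to $Y_k$ and the subscript of its letter. Since the labelling of $Y_k$ is reduced, so is that of $\Theta_k$.

A nontrivial nonbacktracking closed path without $*$ in its interior projects to a nonbacktracking closed path in $Y_k$, and hence has length at least $g_k$. In particular, every simple cycle of $\Theta_k$ has length at least $g_k$.

Let $\pi$ be a piece in a simple cycle of $\Theta_k$, and let $\pi'\ne\pi$ be a path in $\Theta_l$ with the same word. This word is reduced, so $\pi'$ does not backtrack. Cut both paths at all interior moments when at least one of them is at $*$. Corresponding segments project to nonbacktracking paths in $Y_k$ and $Y_l$ with the same word. These projections are distinct. Otherwise the segments would coincide, and then $\pi=\pi'$ because the labelling is reduced. By (F2) each segment is shorter than $\min(g_k,g_l)/24$.

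The path $\pi$ has at most one interior visit to $*$. Two consecutive visits of $\pi'$ would be at least $g_l$ apart, with at most two segments between them. So $\pi'$ also has at most one interior visit. Hence there are at most three segments, and $\pi$ is shorter than $g_k/8$. $\square$

**Lemma 3.**
1. *The complex of the presentation (2) is aspherical.*
2. *The map $w:V_k\to H$ is injective for each $k$.*
3. *The uniform measures $\nu_k$ on the sets $w(V_k)$ form a concentrated sequence, and $a,b\in\mathrm{St}(\nu)$.*

*Proof.* Sending $S$ to 1 defines a homomorphism $H\to\mathbb Z^2$. In the corresponding cover of the presentation complex, the torus of the relator $[a,b]$ lifts to a plane. Collapsing this plane is a homotopy equivalence. The result is the complex of the presentation with generators $S\times\mathbb Z^2$ and relators
$$w(v)_h\;s(e)_h\;w(v')_{h\beta(e)}^{-1},\qquad h\in\mathbb Z^2,$$
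where the subscript of a word is put on each of its letters. The lifts of $T_k$ together form a maximal tree in $\Theta_k$, and these relators are read on the corresponding free generators of $\pi_1(\Theta_k)$. Now Lemma 2 and (F3) imply (1) and (2).

For every edge $e:v\to v'$ of $Y_k$, including those in $T_k$, we have in $H$
$$\beta(e)\,w(v')=w(v)\,s(e)\,\beta(e). \tag{3}$$
Let $u:H\to\mathbb R$ be 1-Lipschitz. By (3) the function $u\circ w$ is 1-Lipschitz on $X_k$. The uniform spectral gap of the graphs $X_k$ bounds its variance by a constant, so $\nu$ is concentrated.

By (3) again, $a\,w(vy_1)$ is at distance at most 2 from $w(v)$. Averaging over $v\in V_k$ gives $|(a\nu_k)(u)-\nu_k(u)|\le2$. The same argument applies to $b$. $\square$

Next we prevent homomorphisms from collapsing the sets $w(V_k)$. Enumerate the words $w(v)^{-1}w(v')$, where $v\ne v'$ lie in the same $V_k$, in a computable way as $r_1,r_2,\dots$. Take two new letters $\xi,\eta$, put $t_i=\xi^i\eta\,\xi^{-i}$, and let
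$$G_0=\langle H,\xi,\eta\mid t_ir_it_i^{-1}=a,\ \ i\ge1\rangle. \tag{4}$$

**Lemma 4.** *The presentation (4) is recursive and aspherical, and $H$ embeds in $G_0$. Every homomorphism $\varphi$ of $G_0$ with $\varphi(a)\ne1$ is injective on each set $w(V_k)$.*

*Proof.* By Lemma 3 the group $H$ is torsion free, and the elements $r_i$ have infinite order. So does $a$. Form the multiple HNN extension $H'$ of $H$ with stable letters $t_i$ conjugating $r_i$ to $a$. The stable letters freely generate a free subgroup of $H'$, and the elements $\xi^i\eta\,\xi^{-i}$ freely generate a free subgroup of $F(\xi,\eta)$. The group $G_0$ is the amalgam of $H'$ and $F(\xi,\eta)$ along these subgroups.

Both steps glue aspherical complexes along $\pi_1$-injective maps of graphs, so the resulting 2-complex is aspherical. Cancelling the 1-cells $t_i$ against the 2-cells of the amalgam gives the complex of (4). The last assertion holds because every $r_i$ is conjugate to $a$. $\square$

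**Theorem 1.** *The finitely generated group $G_0$ has a two-dimensional classifying space. The subgroup $\langle a,b\rangle\cong\mathbb Z^2$ represents a nonzero class in $H_2(G_0)$, and every Lipschitz class vanishes on it.*

*Proof.* The 2-cell of the relator $[a,b]$ is a nonzero cycle in an aspherical 2-complex, so it is not a boundary. Let $\varphi:G_0\to\Lambda$ be a homomorphism and let $[c]\in H^2(\Lambda)$ be proper Lipschitz.

If $\varphi(a)=1$, then $\varphi(\mathbb Z^2)$ is cyclic and has no rational cohomology in degree 2. If $\varphi(a)\ne1$, then by Lemma 4 all atoms of $\varphi_*\nu_k$ have mass $1/|V_k|$. By Lemma 3 and Proposition 2, Lemma 1 applies with $A=\mathbb Z^2$. In both cases $\varphi^*[c]$ vanishes on the torus. $\square$

## §4 Finite complexes

A group is of *type F* if it has a finite classifying complex. It is *acyclic* if its reduced integral homology is zero. Type F is preserved by direct products, and by amalgams and HNN extensions over subgroups of type F. We need two embedding theorems.

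**(F4)** (Sapir [S]). A finitely generated group with a recursive presentation whose complex is aspherical embeds in a group with a finite aspherical presentation complex.

**(F5)** (Baumslag–Dyer–Heller [BDH]). Every group of type F embeds in an acyclic group of type F.

The next proposition is Maunder's form of the Kan–Thurston theorem [Mau]. We recall the construction because we need the last assertion.

**Proposition 3.** *For every finite simply connected simplicial complex $K$ there are a group $A$ of type F and a map $BA\to K$ inducing an isomorphism in integral homology. The group $A$ is normally generated by finitely many acyclic subgroups of type F.*

*Proof.* We construct finite aspherical complexes $TL$ for the connected subcomplexes $L\subset K$, with $\pi_1$-injective inclusions and compatible maps $TL\to L$. For graphs put $TL=L$. Add the remaining simplices $\sigma$ in order of dimension. For each of them use (F5) to embed $\pi_1(T\partial\sigma)$ in an acyclic group $C_\sigma$ of type F. Let $T\sigma$ be the mapping cylinder of $T\partial\sigma\to BC_\sigma$. Glue it along $T\partial\sigma$ and map it to $\sigma$.

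Each step is an amalgamation over $\pi_1(T\partial\sigma)$, so asphericity and $\pi_1$-injectivity persist. The Mayer–Vietoris sequence shows that $TK\to K$ is a homology equivalence. By van Kampen's theorem, the quotient of $A=\pi_1(TK)$ by the normal closure of all $C_\sigma$ is $\pi_1(K)=1$. $\square$

**Theorem 2.** *For every finite simply connected complex $K$ there is a group $\Gamma$ of type F with $H^*(\Gamma;\mathbb Z)\cong H^*(K;\mathbb Z)$ as rings, such that every Lipschitz class of $\Gamma$ of positive degree is zero.*

*Proof.* We may assume that $K$ is simplicial. Let $A$ and its acyclic subgroups $C_1,\dots,C_q$ be as in Proposition 3. By Lemma 4, (F4) and (F5), the group $G_0$ embeds in an acyclic group $G$ of type F.

For each $i$ the group $G\times C_i$ is acyclic and of type F, hence torsion free. Choose a finite set of nontrivial generators of $C_i$. By finitely many HNN extensions over infinite cyclic groups, make each of them conjugate to $a\in G$. Embed the result in an acyclic group $B_i$ of type F. Thus $G\times C_i\subset B_i$, and $C_i$ lies in the normal closure of $a$ in $B_i$.

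Let $\Gamma$ be obtained from $G\times A$ by amalgamating $B_i$ along $G\times C_i$ for $i=1,\dots,q$. Then $\Gamma$ is of type F. Since $G$, $B_i$ and $G\times C_i$ are acyclic, the Künneth formula and the Mayer–Vietoris sequence show that the inclusion $A\subset\Gamma$ is an integral homology equivalence. This gives the isomorphism of rings. It also shows that a class of $\Gamma$ is zero as soon as its restriction to $A$ is zero.

Let $\varphi:\Gamma\to\Lambda$ be a homomorphism and let $[c]$ be a proper Lipschitz class of $\Lambda$ of positive degree.

Suppose that $\varphi(a)=1$. Then $\varphi$ kills every $C_i$, and hence all of $A$. So $\varphi^*[c]$ restricts to zero on $A$.

Suppose that $\varphi(a)\ne1$. By Lemma 4 the atoms of $\varphi_*\nu_k$ tend to zero. The measures $\nu_k$ are supported in $G$, which commutes with $A$. By Proposition 2 the sequence $\nu$ is concentrated in $\Gamma$ and $A\subset\mathrm{St}(\nu)$. By Lemma 1 the class $\varphi^*[c]$ again restricts to zero on $A$. $\square$

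Taking $K=S^n$, we obtain a class that is not Lipschitz in every degree $n\ge2$.

## §5 Aspherical manifolds

We recall the reflection group trick [Da, Chapter 11]. Let $Z$ be a compact aspherical PL $n$-manifold with nonempty boundary, and triangulate $\partial Z$ as a flag complex $L$. Let $W$ be the right-angled Coxeter group of $L$. The mirror of a vertex of $L$ is its closed star in the barycentric subdivision. Gluing copies of $Z$ indexed by $W$ along the mirrors gives a manifold $\mathcal U(W,Z)$. Its quotient $M$ by a torsion free subgroup of finite index in $W$ is a closed aspherical manifold that retracts onto $Z$. We take $Z$ and $M$ orientable.

**Corollary 1.** *For every $j\ge2$ there is a closed aspherical manifold with a class of degree $j$ that is not Lipschitz.*

*Proof.* Take $\Gamma$ from Theorem 2 for $K=S^j$, and let $Z$ be a regular neighborhood of a finite simplicial $B\Gamma$ in a Euclidean space. Pull back a generator of $H^j(Z)$ by the retraction $M\to Z$. If the resulting class were Lipschitz, its restriction to $Z$ would be Lipschitz. $\square$

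The top class of these manifolds behaves differently. Recall that an oriented $n$-manifold with a proper length metric is *hypereuclidean* if it admits a proper Lipschitz map to $\mathbb R^n$ of degree one.

**Theorem 3.** *Let $M$ be obtained by the reflection group trick from any compact aspherical manifold $Z$. Then the universal cover $X$ of $M$ is hypereuclidean, and the fundamental cohomology class of $M$ is proper Lipschitz.*

*Proof.* We have $X=\mathcal U(\widetilde W,\widetilde Z)$, where $\widetilde W$ is the right-angled Coxeter group of the induced flag triangulation of $\partial\widetilde Z$. The group $\Pi=\widetilde W\rtimes\pi_1(Z)$ acts on $X$ properly and cocompactly, and it contains $\pi=\pi_1(M)$ with finite index. Fix a $\Pi$-invariant length metric.

Choose an $(n-1)$-simplex $\sigma\subset\partial\widetilde Z$ with vertices $s_1,\dots,s_n$ and barycenter $o$. The reflections $s_i$ generate $W_\sigma\cong(\mathbb Z/2)^n$. The fixed set of $s_i$ separates $X$ into two half-spaces [Da, §5.3]. Let $f_i$ be the signed distance to this set, positive on the side of $\widetilde Z$. Then $f=(f_1,\dots,f_n):X\to\mathbb R^n$ is Lipschitz.

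We claim that $o$ is the only point fixed by $W_\sigma$. The stabilizer in $\widetilde W$ of a point $gy$, where $g\in\widetilde W$ and $y\in\widetilde Z$, is $gW_\tau g^{-1}$, where $\tau$ is the set of vertices whose mirrors contain $y$. If this stabilizer contains $W_\sigma$, then passing to the abelianization gives $\sigma\subset\tau$. Hence $\tau=\sigma$ and $y=o$, and $g$ normalizes $W_\sigma$. In a right-angled Coxeter group the normalizer of $W_\sigma$ is generated by the vertices of $\sigma$ and of its link. The link is empty, so $g\in W_\sigma$ and $gy=o$.

Next we show that $f$ is proper. Suppose that $|f(x_l)|\le R$ for a sequence $x_l$. Then $d(x_l,s_ix_l)\le2R$ for all $i$. Choose $g_l\in\Pi$ so that the points $g_lx_l$ lie in a compact set. Since the action is proper, the elements $g_ls_ig_l^{-1}$ take finitely many values, and we may pass to a subsequence on which they do not depend on $l$. Then $g_1^{-1}g_l$ centralizes $W_\sigma$, so by the claim it lies in the finite stabilizer of $o$. Therefore this subsequence of $x_l$ is bounded.

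By the claim $f^{-1}(0)=\{o\}$. Near $o$ there are coordinates in which the $s_i$ are the coordinate reflections and $f_i$ has the sign of the $i$-th coordinate. The linear homotopy from $f$ to the coordinate map has no zeros except $o$. So $f$ has degree one for a suitable orientation, and $X$ is hypereuclidean.

Finally, take $P=\pi$ with the action by left translations, the trivial bundle of rank $n$, the 0-cycle $z=\sum_{p\in\pi}p$, and $\alpha(p)=f(p^{-1}o)$. The map $\alpha$ is proper. It satisfies (1) because $d(p^{-1}\lambda o,p^{-1}o)=d(\lambda o,o)$. Triangulate $M$, and send the vertices of $X$ equivariantly to $\pi$. Let $\bar f:X\to\mathbb R^n$ be affine on simplices and equal to $f(\lambda o)$ at a vertex sent to $\lambda$. The value of $c$ on the fundamental cycle of $M$ is a sum over the simplices of $M$ and over $p\in\pi$, that is, over the simplices of $X$. It equals $\langle\bar f^*\omega,[X]\rangle$. Since $\bar f$ is at a bounded distance from $f$, this number is $\deg f=1$. $\square$

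In particular, the manifolds of Corollary 1 have hypereuclidean universal covers, although their cohomology is not Lipschitz.
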